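# Reconstructing Phylogenetic Trees from Path Queries: Tight Parallel and Deterministic Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the reconstruction of an $n$-node rooted tree of degree at most $d$ from *path queries*, which ask whether one node is an ancestor of another. Afshar, Goodrich, Matias, and Osegueda showed that, for fixed $d$, a randomized querier needs only $O(n\log n)$ queries in $O(\log n)$ rounds. We determine the parallel complexity for every degree and every batch size. With $p$ queries per round, the optimal number of rounds is

$$\Theta\!\left(\frac{dn\log_d n}{p}+\frac{\log n}{\log(2+p/n)}+\log\Big(2+\frac{\log(n/d)}{\log(2+p/(dn))}\Big)\right).$$

In particular, the optimal query complexity $\Theta(dn\log_d n)$ can be attained in $\Theta(\log_d n+\log\log(4n/d))$ rounds, and in no fewer. For fixed $d$ and exactly $k$ rounds, the query complexity is $n^{1+1/\lceil k/2\rceil}$ up to logarithmic factors. Finally, randomization is essential: the deterministic query complexity is $\Theta(n\sqrt{dn})$, hence $\Theta(n^{3/2})$ already for binary trees.

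## 1 Introduction

A phylogenetic tree records how the members of a family of objects descend from one another. The objects may be biological, such as strains of a virus, or digital, such as versions of an image or a program. When every object is available for inspection, a natural experiment takes two of them and tests whether the first is an ancestor of the second. Such an experiment is called a ***path query***.

Experiments are costly, but many can be run side by side. A reconstruction algorithm therefore has two costs. Its ***query complexity***, $Q(n)$, counts all its queries. Its ***round complexity***, $R(n)$, counts its batches, where each batch may depend only on the answers to earlier ones.

Afshar, Goodrich, Matias, and Osegueda [2] achieve $Q(n)\in O(n\log n)$ and $R(n)\in O(\log n)$ with high probability, for trees whose degree $d$ is a fixed constant. This is optimal for fixed $d$ and batches of size $\Theta(n)$. However, one object may have a great many direct copies, and the available batch size may be far from $n$. In this paper we remove both restrictions, and we settle whether the random choices can be avoided.

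### 1.1 Related Work

Wang and Honorio [14] reconstruct a tree with an expected $O(dn\log^2 n)$ path queries. After the parallel algorithm of [2], whose hidden constants grow polynomially with $d$, Roychoudhury and Yadav [12] gave a sequential algorithm with an expected $O(dn\log_d n)$ queries. This matches a lower bound of Bastide and Groenland [4], proved for $n$ sufficiently large in terms of $d$. We know of no earlier tight bound on rounds when $d$ is unbounded.

On the deterministic side, Jagadish and Sen [9] use $O(dn^{3/2}\log n)$ separator queries. Afshar and Goodrich [1] adapt their method to obtain $O(n^{3/2}\sqrt{\log n})$ path queries for fixed $d$. Trees with $w$ leaves can be reconstructed with $O(wn+n\log n)$ queries [12]. To our knowledge, the best deterministic lower bound for fixed $d$ was $\Omega(n\log n)$.

Two special problems are close to ours. Reconstructing a directed path is sorting, which takes $\Theta(\log n/\log(1+p/n))$ rounds with $p\ge n$ comparisons per round, and $\Theta(n^{1+1/k})$ comparisons in a fixed number $k$ of rounds (see Alon and Azar [3] and Boppana [6]). Separating the subtrees below a node of high degree resembles learning a partition from same-part queries. There, Black, Mazumdar, and Saha [5] show that query-optimal deterministic algorithms need $\Theta(\log\log n)$ rounds, while Chakrabarty, Dudeja, and Saulpic [8] come within a logarithmic factor of the optimal number of queries in three randomized rounds.

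**Our Contributions.** For $3\le d<n$ and an integer $p\ge1$, define

$$\rho(n,d,p)=\frac{dn\log_d n}{p}+\frac{\log n}{\log(2+p/n)}+\log\Big(2+\frac{\log(n/d)}{\log(2+p/(dn))}\Big).$$

- With $p$ queries per round, $\Theta(\rho(n,d,p))$ rounds are necessary and sufficient (Theorems 4 and 10). The hidden constants do not depend on $n$, $d$, or $p$, and the algorithm need not know $d$.
- Given $d$, we achieve $Q(n)\in O(dn\log_d n)$ and $R(n)\in O(\log_d n+\log\log(4n/d))$ simultaneously, with high probability. Both bounds are optimal (Corollary 14). For $d=\sqrt n$ this is $\Theta(\log\log n)$ rounds, so the doubly logarithmic term survives randomization, in contrast to partition learning.
- For fixed $d$ and $k$, the query complexity of $k$-round algorithms is $n^{1+1/\lceil k/2\rceil}$ up to logarithmic factors (Theorem 15). Trees thus need about twice as many rounds as sorting to reach the same exponent.
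- The deterministic query complexity is $\Theta(n\sqrt{dn})$ (Theorems 16 and 17). Hence the quasilinear bounds of [2, 12, 14] cannot be derandomized, in any number of rounds.

We treat only path queries, and not the relative-distance queries also studied in [2]. We leave open the logarithmic gap in Theorem 15 and the round complexity of deterministic algorithms.

## 2 Preliminaries

Let $T$ be a rooted tree on a known set $V$ of $n$ nodes, with edges directed away from the root. The ***degree*** of a node counts its children and its parent. We assume that all degrees are at most $d$, where $3\le d<n$. The querier must output the edges of $T$.

Logarithms are binary unless a base is shown. *With high probability* (w.h.p.) means with probability at least $1-n^{-c}$ for any chosen constant $c\geq 1$, which affects only hidden constants.

**Definition 1** (path query). A node $u$ is an ***ancestor*** of $v$, and $v$ is a ***descendant*** of $u$, if $T$ has a directed path, possibly of length zero, from $u$ to $v$. The relation is ***proper*** if $u\ne v$. The query $path(u,v)$ returns $1$ if $u$ is an ancestor of $v$, and $0$ otherwise. Two nodes are ***incomparable*** if neither is an ancestor of the other.

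We will use Brent's principle [7]: by splitting up large batches, an algorithm with $Q$ queries and $R$ rounds can be run in at most $R+Q/p$ rounds of at most $p$ queries each.

Our algorithms divide $V$ into subproblems of the following kind.

**Definition 2** (block, cut). A set $B\subseteq V$ is a ***block*** if the roots of the induced forest $T[B]$ are siblings in $T$, where a single node counts as a set of siblings. For $u\in B$, let $B(u)$ be the set of descendants of $u$ in $B$. Given $C\subseteq B$ and $v\in B$, let $a(v)$ be the lowest proper ancestor of $v$ in $C$, or $\bot$ if there is none. ***Cutting*** $B$ at $C$ produces the ***parts*** $B_c=\{v\in B:a(v)=c\}$, for $c\in C\cup\{\bot\}$. Empty parts are discarded.

The set $V$ is a block. In any block, $T[B]$ has at most $d$ roots, and its ancestor relation agrees with that of $T$. We regard the roots of $T[B]$ as the children of $\bot$.

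**Lemma 3.** *Each part $B_c$ is a block, and the roots of $T[B_c]$ are the children of $c$ in $T[B]$. Hence $T[B]$ is recovered from the forests $T[B_c]$ without further queries. The parts can be found with $|C|\,|B|$ queries in one round.*

*Proof.* If the parent of $v$ lies in $C\cup\{\bot\}$, then it equals $a(v)$. Otherwise it lies in the same part as $v$. This proves the structural claims. The queries $path(c,v)$, for $c\in C$ and $v\in B$, give the ancestors of each node in $C$ and their order, so they determine $a$. ∎

## 3 Reconstructing Trees from Path Queries in Parallel

### 3.1 Algorithms

We cut a block at many nodes at once, guided by a random sample, as in parallel sample sort [11]. The sampled nodes themselves are poor places to cut, since they may all be leaves. We therefore spend one round on finding their ancestors.

**Algorithm 1:** $\mathsf{split}(B,t)$, for a block $B$ with $m=|B|>t$.

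1. Put each node of $B$ into a set $S$ independently with probability $t/m$. Redraw $S$ until $|S|\le2t$.
2. Query $path(v,s)$ for all $v\in B$ and $s\in S$ in parallel. Let $S(v)=S\cap B(v)$.
3. Group the nodes with $S(v)\neq\emptyset$ into ***classes*** according to the set $S(v)$. Let $C$ contain one arbitrary ***representative*** of each class.
4. Cut $B$ at $C$ and return the parts.

Each class is a directed path, because nodes with a common descendant are comparable and $S(v)$ is monotone along a path. The nonempty sets $S(v)$ form a laminar family on $S$, so there are fewer than $4t$ classes. Thus $\mathsf{split}$ returns at most $4t+1$ parts, using two rounds and at most $6tm$ queries.

The procedure $\mathsf{refine}(B,t)$ calls $\mathsf{split}(B,t)$ and then calls $\mathsf{split}(B',t)$, in parallel, on each resulting part $B'$ with more than $t$ nodes. It uses at most four rounds and $12tm$ queries. We call one of its final parts ***small*** if it has at most $\max\{t,m/\sqrt t\}$ nodes, and ***large*** otherwise.

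Large parts arise below nodes of high degree. We will see that they hold only a small share of the block, so we can afford a bigger sample on them. This is the acceleration used in Valiant's maximum-finding algorithm [13]. Accelerating at every opportunity could cost too many queries, so we postpone it. Given a parameter $t\ge2^{20}d$, put

$$z=\frac td,\qquad L=\Big\lceil\frac{2\log n}{\log t}\Big\rceil,\qquad z_j=z^{(5/4)^{\max\{0,\,j-L\}}},\qquad t_j=dz_j .$$

**Algorithm 2:** $\mathsf{reconstruct}(B,j)$, first called with $B=V$ and $j=0$.

1. If $|B|\le t_j$, query all ordered pairs in $B$ and return $T[B]$.
2. Run $\mathsf{refine}(B,t_j)$ afresh until its large parts have total size at most $|B|/\sqrt{z_j}$.
3. In parallel, call $\mathsf{reconstruct}(B',j)$ on each small part $B'$ and $\mathsf{reconstruct}(B',j+1)$ on each large part $B'$.
4. Assemble and return $T[B]$.

### 3.2 Analysis

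By Lemma 3, whenever Algorithm 2 stops its output is correct. This holds even if it was given a wrong degree bound.

**Theorem 4.** *Let $T$ be an $n$-node rooted tree of degree at most $d$. There are randomized algorithms that never output a wrong tree and have the following guarantees.*

*(a) Given $d$, we can reconstruct $T$ with $Q(n)\in O(dn\log_d n)$ and $R(n)\in O(\log_d n+\log\log(4n/d))$, w.h.p.*

*(b) Given $p\ge1$, but not $d$, we can reconstruct $T$ with at most $p$ queries per round and $R(n)\in O(\rho(n,d,p))$, w.h.p.*

We begin by describing what one split does. For the analysis, fix a preorder of $T[B]$, so that every set $B(u)$ is an interval. Let $\alpha_u$ and $\beta_u$ be the lengths of the longest prefix and the longest suffix of $B(u)$ that avoid $S$.

Suppose that $u$ is an ancestor of $u'$ and both are in the same class. Then $B(u)\setminus B(u')$ avoids $S$ and consists of a prefix and a suffix of $B(u)$. Hence

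$$|B(u)\setminus B(u')|\le\alpha_u+\beta_u.\tag{1}$$

Call $u$ ***fresh*** if $S(u)=\emptyset$ or $u$ is the top node of its class. We claim that

$$\text{if $u$ is fresh, the part containing $u$ has at most $1+\alpha_u+\beta_u$ nodes of $B(u)$.}\tag{2}$$

If $S(u)=\emptyset$, then $|B(u)|=\alpha_u$. Otherwise, the representative $c$ of the class of $u$ is a descendant of $u$. The part containing $u$ has no proper descendant of $c$, so (2) follows from (1).

**Definition 5** (flat block). A block $B$ is ***$\gamma$-flat*** if it contains a set $U$ of siblings such that $|B(u)|\le\gamma$ for each $u\in U$, and at most $\gamma$ nodes of $B$ lie outside $\bigcup_{u\in U}B(u)$.

**Lemma 6.** *If every $g$ consecutive nodes of the preorder include a node of $S$, then every part returned by $\mathsf{split}(B,t)$ is $2g$-flat.*

*Proof.* The hypothesis gives $\alpha_u,\beta_u\le g-1$ for all $u$. Consider a part $B_c$. Let $h$ be the bottom node of the class of $c$, or let $h=\bot$ if $c=\bot$. Let $U$ be the set of children of $h$ in $T[B]$.

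Each $u\in U$ lies in $B_c$ and is fresh, so $|B_c\cap B(u)|\le2g-1$ by (2). If $c=\bot$, these sets cover $B_c$. Otherwise the remaining nodes of $B_c$ lie in $(B(c)\setminus B(h))\cup\{h\}$, which has at most $2g-1$ nodes by (1). ∎

**Lemma 7.** *Let $B$ be $\gamma$-flat, with sibling set $U$. All parts returned by $\mathsf{split}(B,t)$ have at most $\gamma$ nodes, with at most one exception. The exception has at most $2\gamma+d+\sum_{u\in U}(\alpha_u+\beta_u)$ nodes.*

*Proof.* Assume $U\neq\emptyset$, as otherwise $|B|\le\gamma$. Siblings have the same proper ancestors, so $U$ lies in a single part $P$.

Let $B_c\neq P$ be another part. If $c\in B(u)$ for some $u\in U$, then $B_c\subseteq B(u)$. If not, then $B_c$ misses every $B(u)$, since $a(v)=c$ for a node $v\in B(u)$ would imply $a(u)=c$. In both cases $|B_c|\le\gamma$.

At most one $u\in U$ fails to be fresh, because such a node has all the sampled descendants of its parent. Its subtree contributes at most $\gamma$ nodes to $P$. The nodes outside $\bigcup_{u\in U}B(u)$ contribute at most $\gamma$ more. Applying (2) to the at most $d$ fresh nodes of $U$ gives the bound. ∎

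**Lemma 8.** *Let $m=|B|>t\ge2^{20}d$ and $z=t/d$. With probability at least $1-1/t$, the large parts returned by $\mathsf{refine}(B,t)$ have total size at most $m/\sqrt z$.*

*Proof.* Put $g=\lfloor m/(8\sqrt t)\rfloor\ge m/(16\sqrt t)$ and $\gamma=2g\le m/(4\sqrt t)$. We use two sampling estimates from Appendix A.

By Lemmas 6 and 19(a), all parts of the first split are $\gamma$-flat, except with probability $2(1+t)e^{-\sqrt t/16}$. Given such a first split, consider a part $B'$ that is split again. Let $X'=\sum_{u\in U}(\alpha_u+\beta_u)$ be the quantity in Lemma 7 for this second split. By Lemma 19(b), we have $X'\le|B'|/(4\sqrt z)$, except with probability $4e^{-\sqrt t/32}$. There are at most $4t+1$ such parts. The total failure probability is therefore at most $20t\,e^{-\sqrt t/32}$, which is below $1/t$ for $t\ge2^{20}$.

Suppose that none of these failures occurs. A large part $P$ has more than $t$ nodes and more than $4\gamma$ nodes. So it is the exceptional part of the second split of some $B'$ with $|B'|>t$. Lemma 7 gives $|P|\le|P|/2+d+X'$. Since $d<|B'|/z$,

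$$|P|\le\frac{2|B'|}{z}+\frac{|B'|}{2\sqrt z}\le\frac{|B'|}{\sqrt z}.$$

Summing over the disjoint sets $B'$ proves the lemma. ∎

We next analyze the recursion.

**Lemma 9.** *W.h.p., Algorithm 2 uses $O(tnL)$ queries and $O\big(L+\log(2+\frac{\log(n/d)}{\log z})\big)$ rounds.*

*Proof.* Each call is reached from the first call by a sequence of *small steps* and *large steps*, and its parameter $j$ is the number of large steps.

*Depth.* A small step either leads to a base case or divides the size of the block by at least $\sqrt t$. Hence any sequence has at most $L$ small steps. A call that is not a base case has $t_j<n$, so either $j\le L$ or $(5/4)^{j-L}<\log(n/d)/\log z$. The depth of the recursion is thus within the claimed bound on rounds.

*Weight.* Give the call $(B,j)$ the weight $t_j|B|$. A base case costs at most its weight, and one attempt in line 2 costs at most $12$ times its weight.

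Calls with $j\le L$ have $t_j=t$ and depth at most $2L$. Calls of equal depth have disjoint blocks, so these calls weigh at most $(2L+1)tn$ in total.

Now let $j>L$, and fix a sequence with $j$ large steps. By line 2, the calls reached by this sequence have total size at most $n\prod_{l<j}z_l^{-1/2}$. Since $z_{l+1}/z_l\le z_l^{1/4}$, their total weight is at most

$$tn\cdot\frac{z_j}{z}\prod_{l<j}z_l^{-1/2}\le tn\prod_{l<j}z_l^{-1/4}\le tn\cdot32^{-j}.$$

There are at most $\sum_{i\le L}\binom{i+j}{j}=\binom{L+j+1}{j+1}\le4^j$ such sequences. So all calls with $j>L$ together weigh at most $tn\sum_{j\ge1}8^{-j}\le tn$. We conclude that the total weight is at most $(2L+2)tn$, and that no single call weighs more than $tn$.

*Repeated attempts.* Condition on the accepted outcome of every call. The numbers $F_x$ of rejected attempts in the calls $x$ are then independent, and Lemma 8 gives $\Pr[F_x\ge k]\le t^{-k}$. We apply Lemma 20 with $s=(c+2)L$, so that $t^{-s/2}\le n^{-c-2}$.

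Taking $a_x$ to be the weight of $x$ divided by $tn$ bounds the cost of all rejected attempts by $O(tnL)$. Taking $a_x$ to be the indicator of a root-to-leaf path of the recursion bounds the number of rejected attempts on that path by its length plus $O(L)$. There are at most $n$ such paths, and a union bound finishes the proof. ∎

We now return to Theorem 4.

*Proof of Theorem 4.* Part (a) is Lemma 9 with $t=2^{20}d$.

For (b), suppose first that $d$ is known, and take $t=\max\{2^{20}d,\,p/n\}$. Then $t^2\ge2+p/n$ and $z^2\ge2+p/(dn)$, so the round bound of Lemma 9 is $O(\rho)$. Brent's principle adds $O(tnL/p)$ rounds. This is $O(L)$ if $t=p/n$, and $O(dn\log_d n/p)$ otherwise. So w.h.p. the algorithm stops within $C\rho(n,d,p)$ rounds, for a constant $C$.

If $d$ is unknown, try $\tau=1,2,4,\dots$ in turn. Let $d'$ be the largest integer in $[3,n)$ with $\rho(n,d',p)\le\tau$, skipping $\tau$ if there is none. Run the algorithm for degree $d'$ for at most $C\tau$ rounds. At the first $\tau\ge\rho(n,d,p)$ we have $d'\ge d$, so that run stops w.h.p. The total number of rounds is $O(\tau)=O(\rho(n,d,p))$. ∎

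### 3.3 Lower Bound

**Theorem 10.** *Suppose that an algorithm, given $d$, reconstructs every $n$-node tree of degree at most $d$ with probability at least $2/3$, using at most $R$ rounds of at most $p$ queries each. Then $R\in\Omega(\rho(n,d,p))$.*

By Markov's inequality, the same bound holds for the expected number of rounds of an algorithm that is always correct.

We treat the three terms of $\rho$ separately. Since $R\ge1$, we may assume that $n$ is large. For each input distribution below, we fix the random bits so that the algorithm is deterministic and succeeds with probability at least $2/3$ over the input. We regard it as defined on every sequence of answers, and as obeying its bounds on all of them; it may simply stop when the answers fit no valid tree.

The first lemma is known from sorting [3, 6], and we recall the counting proof.

**Lemma 11.** $R\in\Omega(\log n/\log(2+p/n))$.

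*Proof.* Let $T$ be a directed path in uniformly random order. The answers to one batch are an acyclic orientation of a graph with at most $p$ edges. Such an orientation is determined by its out-degrees, as one sees by repeatedly removing a sink. So a batch has at most $\prod_v(1+\deg v)\le(1+2p/n)^n$ outcomes. Hence $(1+2p/n)^{nR}\ge\frac23\,n!$, which gives the claim. ∎

The next bound is due to Bastide and Groenland [4]. We give a short proof for path queries that covers every $d$.

**Lemma 12.** *The number of queries $Q=pR$ is $\Omega(dn\log_d n)$.*

*Proof.* A random directed path gives $2^Q\ge\frac23\,n!$, which suffices for $d\le48$. For $d>48$, put

$$b=\min\{d-1,\lfloor n/3\rfloor\},\qquad \ell=\lfloor\log_b(n/3)\rfloor,\qquad k=\lfloor n/(3b^\ell)\rfloor,\qquad N=kb^\ell .$$

Then $b\ge d/4>12$, $\ell\in\Omega(\log_d n)$, $1\le k<b$, and $n/6\le N\le n/3$.

Take a known complete $b$-ary tree of height $\ell$. Distribute $N$ further nodes at random among its leaves, so that each leaf receives $k$ children. The unused nodes form a known path above the root. There are $N!/(k!)^{b^\ell}\ge(b^\ell/e)^N$ equally likely trees.

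The only informative queries ask whether a non-root node of the $b$-ary tree is an ancestor of one of the $N$ further nodes. In every instance, exactly $M=N\ell$ of them have answer $1$. We may assume that the algorithm asks only these queries and never repeats one.

Pad each sequence of answers with zeros to length $Q'=\max\{Q,M\}$. Each padded sequence has at most $M$ ones, so there are at most $(eQ'/M)^M$ of them. Therefore

$$(eQ'/M)^M\ge\tfrac23(b^\ell/e)^N\ge\tfrac23(b/e)^M .$$

This gives $Q'\ge bM/12>M$, and so $Q=Q'\in\Omega(dn\log_d n)$. ∎

For the third term, we hang subtrees of rapidly decreasing sizes below one node. The smaller subtrees stay hidden until the larger ones have been cleared away.

We use two notions, here and in Section 4. Consider a family of disjoint subtrees of $T$. A query $path(u,v)$ with $u\ne v$ ***hits*** a subtree if both nodes lie in it and the answer is $1$. For a subfamily $A$, the ***$A$-run*** is the execution in which every query hitting a member outside $A$ is answered $0$, and all other queries are answered truthfully. If $A$ contains every member hit before round $j$ of the true execution, then the $A$-run issues the same batch in round $j$. A union bound over $A$ will let us avoid conditioning on earlier answers.

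**Lemma 13.** *Let $y=2+p/(dn)$ and $\Lambda=\log(n/d)/\log y$. Then $R\in\Omega(\log(2+\Lambda))$.*

*Proof.* We may assume that $J=\lfloor\frac12\log\Lambda\rfloor$ is at least $10$. Since $2+p/n\le dy$, Lemma 11 gives $R\in\Omega(\min\{\log_d n,\Lambda\})$. So we may also assume $\log_d n<J$. As $n\ge2^\Lambda\ge2^{4^J}$, it follows that $d>n^{1/J}\ge4J$.

*The distribution.* Put

$$k=\Big\lfloor\frac{d-2}J\Big\rfloor\ge\frac d{2J},\qquad x=2^{8+6J^2}J^3y,\qquad s_j=\Big\lfloor\frac nd\,x^{1-2^j}\Big\rfloor\quad(1\le j\le J).$$

We have $\log x\le2^J\log y$, and hence $x^{2^J}\le y^\Lambda=n/d$. Thus every $s_j$ is at least $2$, and

$$\frac nd\cdot\frac{s_{j+1}}{s_j^2}\le\frac4x\qquad(1\le j<J).\tag{3}$$

The tree consists of a known path whose last node has $kJ$ subtrees below it, called *branches*. For each $j$, there are $k$ branches of *level* $j$, with $s_j$ nodes each. The branches have fewer than $n$ nodes in total, and the path takes up the rest.

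Each branch has a fixed shape with at most $d-1$ children per node and height at most $2J$. This is possible because $(d-1)^{2J}\ge d^J>n$. A branch with $s$ nodes therefore has at most $2Js$ proper ancestor–descendant pairs. The labels are assigned to the positions in the branches by a uniformly random bijection.

Append one more round, in which the algorithm queries the edges that it outputs. Every round has at most $ydn$ queries. If the output is correct, then every branch is hit within $R+1$ rounds.

*Bad rounds.* Let $K=\lceil k/(2J)\rceil$. Call a round $j<J$ *bad* if it hits at least $K$ previously unhit branches of levels greater than $j$. If no round before round $j\le J$ is bad, then those rounds hit at most $(J-1)(K-1)<k/2$ branches of level $j$. In particular, if there is no bad round, some branch of level $J$ is still unhit after $J-1$ rounds.

Suppose that $j$ is the first bad round, and let $A$ be the set of branches hit before it. Then $A$ contains fewer than $k/2$ branches of level $j$. Moreover, round $j$ of the $A$-run hits every member of some set $A'$ of $K$ branches that lie outside $A$ and have levels greater than $j$.

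Now fix any triple $(j,A,A')$ of this form, and expose the labels of the branches in $A$. These determine all answers in the $A$-run, so its $j$-th batch is now fixed. Expose the branches of $A'$ one at a time. The level-$j$ branches outside $A$ stay unexposed, so at each step the number $M$ of unexposed labels is at least $ks_j/2\ge ds_j/(4J)$. By (3), the conditional probability that the batch hits the next branch is at most

$$\frac{ydn\cdot2Js_{j+1}}{M(M-1)}\le64J^3y\cdot\frac nd\cdot\frac{s_{j+1}}{s_j^2}\le\frac{256J^3y}{x}=2^{-6J^2}.$$

So the batch hits all of $A'$ with probability at most $2^{-6J^2K}\le2^{-3kJ}$. There are at most $J\cdot2^{2kJ}$ triples. Hence a bad round exists with probability at most $J2^{-kJ}<1/3$. Since the algorithm succeeds with probability at least $2/3$, we must have $R+1\ge J$. ∎

Lemmas 11, 12, and 13 together prove Theorem 10.

**Corollary 14.** *Theorem 4(a) is optimal. Every algorithm that succeeds with probability at least $2/3$ needs $\Omega(dn\log_d n)$ queries. If it uses $O(dn\log_d n)$ queries, then it needs $\Omega(\log_d n+\log\log(4n/d))$ rounds.*

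*Proof.* The first claim is Lemma 12 with $p=1$. For the second, suppose that the algorithm uses at most $Cdn\log_d n$ queries in $R$ rounds, and put $\xi=(\log_d n)/R$. By Brent's principle, it can be run in $2R$ rounds with $p=\lceil Cdn\xi\rceil$. Lemma 11 then gives $\xi\log d\in O(\log(3+Cd\xi))$, which forces $\xi\in O(1)$. Hence $R\in\Omega(\log_d n)$ and $p\in O(dn)$. Lemma 13 now supplies the other term. ∎

## 4 Reconstructing Trees in a Fixed Number of Rounds

When the number of rounds is a constant, its exact value determines the exponent of the query complexity. Algorithm 1 spends one round finding nodes to cut at and another round cutting. We show that both are needed.

**Theorem 15.** *Fix $d\ge3$ and $r\ge1$. A tree of degree at most $d$ can be reconstructed in $2r-1$ rounds with $O(n^{1+1/r}\log n)$ queries, w.h.p. Any algorithm that uses at most $2r$ rounds and succeeds with probability at least $2/3$ needs $\Omega(n^{1+1/r}/\log^2n)$ queries.*

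### 4.1 Algorithm

Let $t=Cn^{1/r}\log n$, for a large constant $C$. In each of $r-1$ stages, apply $\mathsf{split}(B,t)$ to every current block with more than $t$ nodes. Then query all pairs within each block.

For a block with $m>t$ nodes, apply Lemmas 6 and 19(a) with $g=\lfloor m/(2(d+1)n^{1/r})\rfloor$. W.h.p., each part is $2g$-flat, and so has at most $2g(d+1)\le m/n^{1/r}$ nodes. A union bound over the at most $rn$ splits shows that w.h.p. all final blocks have at most $t$ nodes. The algorithm then uses at most $6rtn$ queries.

### 4.2 Lower Bound

Let $n$ be large, and let $b$ be the largest power of two with $8b^r\le n$. Take a complete binary tree with $8b^r-1$ nodes and uniformly random labels, below a known path on the remaining nodes. As before, we may assume that the algorithm is deterministic.

For $0\le i\le r$, the ***$i$-cells*** are the $N_i=b^i$ subtrees rooted at depth $i\log b$ of the binary tree. Each has $m_i=8b^{r-i}-1$ nodes and at most $m_i\log n$ proper ancestor–descendant pairs. For $i<r$, an $i$-cell contains $b$ of the $(i+1)$-cells, which we call its *subcells*. Put

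$$\delta=\frac1{12r},\qquad\varepsilon=\Big(\frac\delta4\Big)^{1/\delta},\qquad t=\frac{\delta\varepsilon\,b}{12\log^2n},\qquad Y=\frac{2t\log n}{\delta\varepsilon}=\frac b{6\log n}.$$

Suppose that each round has at most $tb^r\in\Theta(n^{1+1/r}/\log^2n)$ queries. Let $A_i$ be the set of $i$-cells hit in the first $2i$ rounds, so that $A_0=\emptyset$. We claim that for each $i<r$,

$$\frac{|A_{i+1}|}{N_{i+1}}\le\frac{|A_i|}{N_i}+6\delta\quad\text{with probability at least }1-\delta-o(1).\tag{4}$$

To prove (4), condition on the labels above the $i$-cells and on the set of labels in each $i$-cell. The $i$-cells are then labeled independently and uniformly. Only queries with both nodes in one $i$-cell have undetermined answers. Call an $i$-cell *crowded* in a batch if more than $tm_i/\delta$ of the batch's queries have both nodes in it. Since $b^r\le N_im_i$, each batch has at most $\delta N_i$ crowded cells.

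*Round $2i+1$.* Fix a set $A$ of $i$-cells and expose their labels. This determines batch $2i+1$ of the $A$-run. An uncrowded cell outside $A$ receives in expectation at most $(tm_i/\delta)(2\log n/m_i)=\varepsilon Y$ hits from this batch. Call such a cell *lucky* if it receives more than $Y$ hits.

Cells are lucky independently, each with probability at most $\varepsilon$. So the probability that some $A$ has at least $\delta N_i$ lucky cells is at most $4^{N_i}\varepsilon^{\delta N_i}=\delta^{N_i}\le\delta$.

Outside this event, take $A=A_i$, and let $A^*$ consist of $A_i$ and the cells that are crowded or lucky in round $2i+1$. Then $|A^*|\le|A_i|+2\delta N_i$. Let $H^*$ be the set of queries in round $2i+1$ that hit cells outside $A^*$. Then $|H^*|\le YN_i$.

*Round $2i+2$.* The true batch of this round is determined by $A^*$, the labels of the cells in $A^*$, and $H^*$. The number of candidates $(A,H)$ for $(A^*,H^*)$ is at most $2^{N_i}n^{3YN_i}\le2^{N_{i+1}}$.

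Fix a candidate and expose the labels in $A$. Simulate the algorithm as in the $A$-run, except that the queries of $H$ are answered $1$ in round $2i+1$. This gives a fixed batch for round $2i+2$, which is the true batch when $(A,H)=(A^*,H^*)$. Call a cell outside $A$ *overrun* if it is uncrowded in this batch and at least $\delta b$ of its subcells are hit by it.

In an uncrowded cell outside $A$, expose $\lceil\delta b\rceil\le b/2$ given subcells one at a time. Since $m_{i+1}\le m_i/b$, at least $m_i/2$ labels of the cell stay unexposed. So each subcell is hit with conditional probability at most

$$\frac{tm_i}{\delta}\cdot\frac{m_i\log n}{b}\cdot\frac8{m_i^2}=\frac{8t\log n}{\delta b}=:\eta\in o(1).$$

Hence cells are overrun independently, each with probability at most $2^b\eta^{\delta b}$. The probability that some candidate has at least $\delta N_i$ overrun cells is at most

$$2^{N_{i+1}}\cdot2^{N_i}\big(2^b\eta^{\delta b}\big)^{\delta N_i}\le\big(8\eta^{\delta^2}\big)^{N_{i+1}}\in o(1).$$

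Outside the two exceptional events, at most $|A_i|+4\delta N_i$ cells belong to $A^*$ or are crowded or overrun in round $2i+2$. Every other $i$-cell has at most $Y+\delta b\le2\delta b$ subcells in $A_{i+1}$. This proves (4).

*The output.* By (4), we have $|A_r|\le N_r/2$ with probability at least $11/12-o(1)$. Each $r$-cell has seven nodes, and a given set of seven labels forms $7!/8=630$ equally likely trees.

Condition as above with $i=r$. Fix a set $A$ of at most $N_r/2$ cells, and expose their labels. The output of the $A$-run is now fixed, so it is correct with probability at most $630^{-N_r/2}$. The true output is that of the $A_r$-run. A union bound over $A$ shows that the algorithm succeeds with probability at most $1/12+o(1)+(2/\sqrt{630})^{N_r}<2/3$. This completes the proof of Theorem 15. ∎

## 5 Reconstructing Trees Deterministically

### 5.1 Algorithm

We follow the plan of Jagadish and Sen [9]: find a set with few leaves that contains most of every long path, and then reconstruct the shallow remainder. The counting argument is that of Misra and Gries [10], and the method for shallow trees is that of Afshar and Goodrich [1]. We save a factor over [1] by inserting nodes more cheaply.

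Let $\ell=\lceil\sqrt{dn}\rceil$. We maintain a set $K\subseteq V$ together with the forest $F$ that represents the ancestor relation on $K$. Between insertions, $F$ has at most $\ell$ leaves.

To ***locate*** a node $v\notin K$, partition $F$ into at most $\ell$ directed paths and ask whether the top of each is an ancestor of $v$. If some are, the lowest ancestor $u$ of $v$ in $K$ lies on the path with the lowest such top, and we find it by binary search. Otherwise we put $u=\bot$. Then ask which children of $u$ in $F$ are descendants of $v$. There are at most $\ell$ such children, and the answers determine the forest on $K\cup\{v\}$.

**Algorithm 3:** Deterministic reconstruction.

1. Start with $K=\emptyset$. For each $v\in V$, locate $v$ and insert it into $K$. After each insertion, while $F$ has more than $\ell$ leaves, delete all its leaves from $K$.
2. Locate every node outside the final set $K$, and use the results to cut $V$ at $K$.
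3. Reconstruct each part from the top down. To do so, find a root and all its descendants, set them aside, and repeat until no node is left. Then recurse on the proper descendants of each root.

A root is found in one scan, which replaces the current candidate $x$ by $v$ whenever $path(v,x)=1$.

### 5.2 Analysis

**Theorem 16.** *Given $d$, an $n$-node tree of degree at most $d$ can be reconstructed deterministically with $O(n\sqrt{dn})$ path queries.*

*Proof.* Correctness follows from Lemma 3. Locating a node takes $2\ell+O(\log n)\in O(\ell)$ queries, so lines 1 and 2 cost $O(n\ell)$.

Each deletion removes more than $\ell$ pairwise incomparable nodes. So there are at most $n/\ell$ deletions, and each removes at most one node from any directed path of $T$. Nodes of $K$ are leaves within their parts. Hence a directed path within a part has at most $n/\ell+1$ nodes.

A block $B$ has at most $d$ roots, so separating their subtrees takes at most $2d|B|$ queries. Line 3 therefore costs at most $2dn(n/\ell+1)\in O(n\sqrt{dn})$. ∎

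### 5.3 Lower Bound

**Theorem 17.** *Every deterministic algorithm that reconstructs all $n$-node trees of degree at most $d$ needs $\Omega(n\sqrt{dn})$ path queries in the worst case, for all $3\le d<n$.*

We describe an adversary. Put

$$a=d-2,\qquad\Delta=\lfloor\sqrt{an}/100\rfloor,\qquad k=\lfloor\Delta/a\rfloor+1 .$$

We may assume $\Delta\ge3$, since otherwise $n$ is bounded. Note that

$$\Delta\le0.01n,\qquad\Delta^2\le an/10^4,\qquad k\Delta\le0.0101n,\qquad ak\ge\Delta+1 .$$

The adversary maintains a *committed* tree $P$ of degree at most $d$, with a distinguished leaf $h$. The other nodes form the *active* set $X$, and all of them will be descendants of $h$. Initially $P$ is a single node. The adversary also maintains an undirected graph $G$ on $X$, initially without edges.

A query on two distinct active nodes is answered $0$, and the pair becomes an edge of $G$. Any other query is answered as if all active nodes were children of $h$. When a node is committed, it is deleted from $G$. The adversary preserves the following invariant.

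> If a forest on $X$ is hung below $h$, and the ends of every edge of $G$ are incomparable in that forest, then the resulting tree agrees with all answers so far.

Below, $\deg$ and $N(\cdot)$ denote degrees and neighborhoods in the current graph $G$. An active node is ***heavy*** if its degree exceeds $\Delta$. The next lemma lets the adversary dispose of heavy nodes while giving up few others.

**Lemma 18** (peeling). *Suppose that $|X|\ge n/2$. Let $Y\subseteq X$ contain all heavy nodes, with $|Y|\le2\Delta$ and $\sum_{v\in Y}\deg v\le2\Delta^2$. Let $Z\subseteq X\setminus Y$ be an independent set of at most $k$ nodes. Then the adversary can commit at most $7\Delta$ nodes, including all of $Y$ and none of $Z$, while preserving the invariant.*

*Proof.* Choose an active node $h'\notin Y\cup Z\cup N(Z)$. This excludes at most $2\Delta+k(\Delta+1)<n/2$ nodes. The set $Y'=Y\cup N(h')$ has at most $3\Delta$ nodes and is disjoint from $Z\cup\{h'\}$.

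Give each $v\in Y'$ the weight $\deg v+\Delta$. The total weight is at most $4\Delta^2+2\Delta^2\le an/8$. Start with singleton groups, and merge two groups whenever their combined weight is at most $n/4$. If two or more groups remain, their average weight exceeds $n/8$. So at most $a$ groups remain, and each is a singleton or has weight at most $n/4$.

Make the node of each singleton group a leaf below $h$. For any other group $\{y_1,\dots,y_m\}$, choose *helpers* $x_1,\dots,x_m$ one at a time. Each helper must be an unused active node outside $Y'\cup Z\cup\{h'\}$. It must also be non-adjacent to all nodes of its group and to that group's earlier helpers.

Helpers are not heavy, so the number of nodes excluded by adjacency is at most the weight of the group, hence at most $n/4$. The other conditions exclude at most $6\Delta+k+1\le8\Delta<n/4$ nodes. The helpers therefore exist. Commit the path $h\to x_1\to\dots\to x_m$ and the edges $x_i\to y_i$.

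Finally, commit $h'$ as a child of $h$, and make it the new distinguished leaf. The node $h$ has at most $a+1=d-1$ children, and each helper has at most two. At most $6\Delta+1\le7\Delta$ nodes have been committed.

It remains to check the invariant. Consider two formerly active nodes, at least one of them now committed, that are comparable in some completion of the tree. Either they are a helper and another node or helper of the same group, or they are $h'$ and a node that is still active. By construction, neither kind of pair was an edge of $G$. ∎

*Proof of Theorem 17.* After each answer, the adversary computes the sum of the degrees of the heavy nodes. If this sum is at least $\Delta^2$, it applies Lemma 18 with $Y$ the set of heavy nodes and $Z=\emptyset$. One query raises the sum by at most $2(\Delta+1)\le\Delta^2$. So at that moment the sum is less than $2\Delta^2$ and $|Y|\le2\Delta$, as the lemma requires. No heavy node remains afterwards.

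Each such peeling deletes at least $\Delta^2/2$ edges from $G$. During the first $n\Delta/56$ queries there are therefore at most $n/(28\Delta)$ peelings, which commit at most $n/4$ nodes. We will use $k+1$ further peelings, which commit at most $7\Delta(k+1)\le0.15n$ nodes. So the hypothesis $|X|\ge n/2$ holds throughout.

Suppose that the algorithm stops within $n\Delta/56$ queries. Peel once to remove the remaining heavy nodes, so that $G$ has maximum degree at most $\Delta$. Greedily choose an independent set $Z$ of $k$ active nodes, which is possible since $k(\Delta+1)<n/2$. For each $u\in Z$ in turn, apply Lemma 18 with this $Z$ and with $Y=N(u)$. All nodes of $Z$ are now active and isolated in $G$.

Properly color $G-Z$ with $\Delta+1\le ak$ colors. Hang $Z$ below $h$ as a directed path. Hang each color class, also as a directed path, below a node of $Z$, with at most $a$ classes per node. The resulting tree has degree at most $d$. Every edge of $G$ joins different color classes, so its ends are incomparable. By the invariant, the tree agrees with all answers.

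Some color class has at least two nodes, and reordering it gives a second tree that agrees with all answers. The algorithm is wrong on one of the two. Hence it needs more than $n\Delta/56\in\Omega(n\sqrt{dn})$ queries. ∎

## A Probabilistic Estimates for the Parallel Algorithm

This appendix proves the two tail bounds used in Sections 3.2 and 4.1.

**Lemma 19.** *Fix an ordering of a block $B$ with $m>t$ nodes, and let $S$ be the sample drawn by $\mathsf{split}(B,t)$.*

*(a) For an integer $g\geq 1$, the probability that some $g$ consecutive nodes avoid $S$ is at most $2(1+t)e^{-tg/m}$.*

*(b) Suppose that $z=t/d\ge2^{10}$, and fix at most $d$ disjoint intervals. Let $\alpha_i$ and $\beta_i$ be the lengths of the longest prefix and suffix of the $i$-th interval that avoid $S$. Then*

$$\Pr\Big[\sum_i(\alpha_i+\beta_i)>\frac m{4\sqrt z}\Big]\le4e^{-\sqrt t/32}.$$

*Proof.* By Markov's inequality, a draw satisfies $|S|\le2t$ with probability at least $1/2$. So it suffices to prove half of each bound for independent sampling with probability $q=t/m$.

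(a) A maximal run of unsampled nodes starts at the first position or directly after a sampled node. Hence a run of length at least $g$ exists with probability at most $(1+mq)(1-q)^g\le(1+t)e^{-tg/m}$.

(b) The variables $\alpha_i$ are independent, and $\Pr[\alpha_i\ge s]\le e^{-qs}$ for all real $s\ge0$. Thus $\mathbb E[e^{q\alpha_i/2}]\le2$. By Markov's inequality,

$$\Pr\Big[\sum_i\alpha_i>\frac m{8\sqrt z}\Big]\le2^de^{-d\sqrt z/16}\le e^{-d\sqrt z/32}\le e^{-\sqrt t/32}.$$

The same bound holds for the $\beta_i$, and we add the two. ∎

**Lemma 20.** *Let $t\ge4$, and let $F_x$ be finitely many independent nonnegative integer random variables with $\Pr[F_x\ge k]\le t^{-k}$ for all integers $k\ge0$. For any $a_x\in[0,1]$ and $s\ge0$,*

$$\Pr\Big[\sum_xa_xF_x\ge s+\sum_xa_x\Big]\le t^{-s/2}.$$

*Proof.* We have $\mathbb E[t^{F_x/2}]\le\sum_{k\ge0}t^{-k/2}\le2$. Jensen's inequality gives $\mathbb E[t^{a_xF_x/2}]\le2^{a_x}\le t^{a_x/2}$. Multiply these bounds over $x$ and apply Markov's inequality. ∎
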